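\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Almost-spanning cubic graphs in pseudorandom graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $(n,d,\lambda)$-graph with $\lambda<d^2/n$ contains a triangle, and this condition is best possible up to a constant factor. We show that $\lambda\le\eps d^2/n$, with $\eps=\eps(\gamma)>0$, already forces every $K_4$-free graph with maximum degree three and at most $(1-\gamma)n$ vertices. This determines the optimal eigenvalue condition for almost-spanning universality for these graphs. For graphs of maximum degree $\Delta\ge3$ with no $K_3$ and no $K_{3,3}$, we show that $\lambda\le\eps(d/n)^{(\Delta+1)/2}n$ suffices, an exponent about half of the one conjectured for general graphs.
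\end{abstract}

\section{Introduction}

A graph $G$ is \emph{$(p,\beta)$-bijumbled}, where $0<p\le1$, if
\begin{equation}\label{eq:jumbled}
\big|e(A,B)-p|A||B|\big|\le\beta\sqrt{|A||B|}
\end{equation}
for all $A,B\subseteq V(G)$. The main examples are the $(n,d,\lambda)$-graphs, that is, the $d$-regular graphs on $n$ vertices whose non-trivial eigenvalues have absolute value at most $\lambda$. These satisfy \eqref{eq:jumbled} with $p=d/n$ and $\beta=\lambda$. A basic problem about pseudorandom graphs is to find the weakest condition on $\beta$ which forces a given subgraph, or all members of a given family (see the survey \cite{KS}). As Morris \cite{M} points out, tight answers are known in very few cases.

The triangle is one such case. It is forced by $\beta\le\eps p^2n$, while Alon \cite{A} constructed triangle-free graphs with $\beta=O(p^2n)$ and $p=\Theta(n^{-1/3})$. Krivelevich, Sudakov and Szab\'o \cite{KSS} extended the construction to larger densities and conjectured that $\lambda\le\eps d^2/n$ forces a triangle factor when $3$ divides $n$. This was proved by Morris \cite{M}, who combined it with \cite{HKMP} to obtain all spanning graphs of maximum degree two under the same condition.

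Much less is known for larger degrees. Write $\mathcal H(n,\Delta)$ for the family of graphs with at most $n$ vertices and maximum degree at most $\Delta$. The sparse blow-up lemma of Allen, B\"ottcher, H\`an, Kohayakawa and Person \cite{ABHKP} embeds all members of $\mathcal H(n,\Delta)$ when $\beta\le\eps p^{\max\{4,(3\Delta+1)/2\}}n$ and $G$ has suitable minimum degree. For cubic graphs the exponent is $5$, and we know of no published improvement for almost-spanning graphs. Morris \cite{M} conjectured that the exponent can be lowered to $\Delta$. This is also the exponent in the standard counting lemmas for a single $\Delta$-regular graph of fixed size \cite{CFZ,KS}.

We solve the almost-spanning problem for cubic graphs without $K_4$. The correct exponent turns out to be $2$, rather than $3$.

\begin{theorem}\label{thm:cubic}
For every $\gamma\in(0,1)$ there exists $\eps>0$ such that every $(p,\beta)$-bijumbled graph on $n$ vertices with $\beta\le\eps p^2n$ contains all $K_4$-free graphs in $\mathcal H((1-\gamma)n,3)$.
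\end{theorem}

The constructions in \cite{A,KSS} show that this is optimal up to the value of $\eps$, both for the whole family and for each of its members that contains a triangle. It is believed that there are $K_4$-free graphs with $\beta=O(p^3n)$ (see \cite[Section 7.2.2]{ABHKP}), in which case $K_4$ has to be excluded. For larger degrees, our method roughly halves the exponent $\Delta$ on graphs without dense spots.

\begin{theorem}\label{thm:sparse}
For every $\Delta\ge3$ and $\gamma\in(0,1)$ there exists $\eps>0$ such that a $(p,\beta)$-bijumbled graph on $n$ vertices contains $H\in\mathcal H((1-\gamma)n,\Delta)$ whenever
\begin{enumerate}[(i)]
\item $H$ contains neither $K_3$ nor $K_{3,3}$ and $\beta\le\eps p^{(\Delta+1)/2}n$, or
\item for some integer $1\le r\le\Delta/2$, $H$ contains no $K_{2,r+1}$ and $\beta\le\eps p^{(\Delta+r+1)/2}n$.
\end{enumerate}
\end{theorem}

There are two obstacles to Theorem~\ref{thm:cubic}. The first is that $p$ may be of order $n^{-1/3}$, so that three vertices typically have only boundedly many common neighbours. We overcome this with the idea used by Conlon, Ferber, Nenadov and \v Skori\'c \cite{CFNS} to pass the corresponding barrier in random graphs. After setting aside the small components, we delete a sparse net of small pieces from $H$ and embed the other vertices by decreasing distance from the net, so that each has at most $\Delta-1$ earlier neighbours. The pieces are then restored using the Aharoni--Haxell theorem. They are short cycles in \cite{CFNS}; ours are edges, as in the work of Ferber and Nenadov \cite{FN}. For random graphs, Campos, Morris, Morris and Riordan \cite{CMMR} have recently gone much further, but their argument needs independent random edges.

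The second obstacle is that \eqref{eq:jumbled} says nothing useful about two sets of sizes $pn$ and $p^2n$ when $\beta=\eps p^2n$. Such pairs arise however one orders the vertices of the triangular prism, for example. We deal with this through a counting lemma (Lemma~\ref{lem:count}) which reduces a graph to those of its induced subgraphs whose complement is disconnected. The closest earlier result is due to Kohayakawa, R\"odl and Sissokho \cite{KRS}, who counted fixed triangle-free graphs assuming upper bounds on \emph{all} small common neighbourhoods. We borrow their device of counting copies outwards from an atypical tuple, but such upper bounds need not hold in bijumbled graphs. Our criterion is analogous to the theorem of Lov\'asz, Saks and Schrijver \cite{LSS} on orthogonal representations in general position.

\subsection{Notation}

We write $\Gamma(v)$ for the neighbourhood of $v$ and $d(v)$ for its degree, and $e(A,B)$ counts the adjacent pairs in $A\times B$. We abbreviate $S\cup\{x\}$ and $S\setminus\{x\}$ to $S+x$ and $S-x$. A graph is a \emph{join} if its vertex set splits into two non-empty \emph{sides} with all edges between them present. A \emph{paw} is a triangle with a pendant edge. A \emph{diamond} is $K_4$ minus an edge, and its \emph{tips} are its two vertices of degree two.

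Asymptotic notation refers to $\eps\to0$, with all parameters described as constants held fixed. The estimates are uniform in $n$, $p$ and the graphs and sets involved. Inessential floors and ceilings are omitted.

\section{Tools and preliminaries}

Throughout Sections 2 and 3, $s\ge2$ is a constant integer, $G$ is a graph with at most $n$ vertices, and
\begin{equation}\label{eq:standing}
\beta=\eps p^{1+s/2}n,\qquad n\ge1/\eps,\qquad p^{s+1}n\ge1.
\end{equation}
We set $D:=n^{1/(s+2)}$ and note that $p^sn\ge n^{1/(s+1)}$, so $D=o(p^sn)$. A pair $(U,U')$ of subsets of $V(G)$ is \emph{bijumbled} if \eqref{eq:jumbled} holds for all $A\subseteq U$ and $B\subseteq U'$.

\subsection{Bijumbled graphs}

\begin{lemma}\label{lem:deg}
If $(U,U')$ is bijumbled, $A\subseteq U'$ and $\tau>0$, then at most $2\beta^2|A|/\tau^2$ vertices $u\in U$ satisfy $\big||\Gamma(u)\cap A|-p|A|\big|\ge\tau$.
\end{lemma}
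\begin{proof}
The set $B$ of vertices which deviate in a given direction satisfies $\tau|B|\le\beta\sqrt{|A||B|}$.
\end{proof}

The two inequalities in \eqref{eq:standing} come for free in our applications.

\begin{lemma}\label{lem:density}
If a graph on $n$ vertices is $(p,\eps p^{1+s/2}n)$-bijumbled, then $n\ge1/\eps$, and $p^{s+1}n\to\infty$ as $\eps\to0$.
\end{lemma}
\begin{proof}
Taking $A=B=\{v\}$ in \eqref{eq:jumbled} gives $p\le\eps pn$. This proves the first statement, and the second when $p>1/2$. Taking $A=B=V(G)$ shows that some vertex $v$ has $d(v)\ge pn/2$. The sets $\{v\}$ and $\Gamma(v)$ then give $(1-p)^2pn/2\le\eps^2p^{s+2}n^2$, so $p^{s+1}n\ge1/(8\eps^2)$ when $p\le1/2$.
\end{proof}

\subsection{Systems of disjoint representatives}

We need the following case of the Aharoni--Haxell theorem.

\begin{theorem}[Corollary 1.2 in \cite{AH}]\label{thm:AH}
Let $G_1,\dots,G_r$ be graphs on a common vertex set. Suppose that $\bigcup_{i\in J}G_i$ has a matching with more than $2(|J|-1)$ edges for every non-empty $J\subseteq[r]$. Then there are pairwise disjoint edges $e_i\in E(G_i)$, $i\in[r]$.
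\end{theorem}

The next lemma lets us choose distinct representatives from boundedly many random samples. Results of this type go back to Walkup \cite{W}, and were used to produce well-spread matchings in \cite{PSSS}.

\begin{lemma}\label{lem:sample}
For all constants $\alpha\in(0,1)$ and $L\ge1$ there is a constant $k$ with the following property. Let $(C_x)_{x\in X}$ be at most $n$ subsets of $V(G)$, each of size at least $D$, such that
\begin{enumerate}[(i)]
\item $\sum_{x:\,v\in C_x}1/|C_x|\le L$ for every vertex $v$, and
\item if $|W|<|X|$, then $|W\cap C_x|>(1-\alpha)|C_x|$ for at most $|W|/2$ elements $x\in X$.
\end{enumerate}
Draw $k$ uniform samples from each $C_x$, all independently. Then, with probability $1-o(1)$, the sets of samples have a system of distinct representatives.
\end{lemma}
\begin{proof}
Form a bipartite multigraph by joining $x$ to its $i$th sample with an edge labelled $i$. If Hall's condition fails, a minimal violating set $X'$ has $w+1$ elements and a neighbourhood $W$ of size $w$, for some $1\le w<|X|$. By minimality, $X'\cup W$ is connected, so it has a spanning tree with $2w$ edges.

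A possible labelled tree appears with probability $\prod1/|C_x|$, the product being over its edges $xv$. We sum this over all trees with $2w$ edges. There are at most $n$ choices for a root in $X$ and $4^{2w}$ for the rooted shape. Working from the leaves, the sum over a child and its edge label contributes a factor of at most $k$ if the parent lies in $X$ and, by (i), at most $kL$ otherwise. The total is therefore at most $n(4kL)^{2w}$.

The tree determines $X'$ and $W$. By (ii), at least $w/2$ elements $x\in X'$ have $|W\cap C_x|/|C_x|\le\min\{1-\alpha,w/D\}$. For $k\ge8$, at least $kw/2-2w\ge kw/4$ of their samples are not used by the tree, and all of these must land in $W$. Hence the failure probability is at most
\[
n\sum_{w\ge1}\Big(16k^2L^2\min\{1-\alpha,w/D\}^{k/4}\Big)^w .
\]
Choose $k\ge16(s+2)$ with $16k^2L^2(1-\alpha)^{k/4}\le1/2$. The terms with $w\le\sqrt D$ contribute $O(1/n)$ and the others contribute $O(n2^{-\sqrt D})$.
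\end{proof}

To verify condition (ii), we will take a union bound over a small family of sets $W$.

\begin{lemma}\label{lem:net}
Let $\delta>0$ be a constant and let $\mathcal A$ consist of $n^{O(1)}$ pairs $(A,\mu)$ with $A\subseteq V(G)$ and $\mu\ge\max\{D,|A|/2\}$. For every $w\ge1$ there is a family $\mathcal N_w$ of at most $e^{o(w)}$ sets of size $w$ such that, for every $W\subseteq V(G)$ of size $w$, some $W^*\in\mathcal N_w$ satisfies $\big||W\cap A|-|W^*\cap A|\big|\le\delta\mu$ for all $(A,\mu)\in\mathcal A$.
\end{lemma}
\begin{proof}
Let $\rho=D^{-1/2}$. Call $S$ a \emph{sketch} of $W$ if $|S|\le2\rho w$ and $\big||S\cap A|-\rho|W\cap A|\big|\le\delta\rho\mu/2$ for all $(A,\mu)\in\mathcal A$. A $\rho$-random subset of $W$ violates the first condition with probability at most $1/2$ and, by Chernoff's inequality, the second with probability at most $n^{O(1)}e^{-\Omega(\sqrt D)}$. Thus every $W$ has a sketch. There are at most $(n+1)^{2\rho w}=e^{o(w)}$ possible sketches, and for each one that occurs we put one corresponding set into $\mathcal N_w$.
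\end{proof}

\subsection{Counting tame graphs}

An \emph{$s$-ordering} of a graph is an ordering of its vertices such that, for every edge $xy$ with $x<y$,
\[
|\{z\in\Gamma(x):z<x\}|+|\{z\in\Gamma(y):z<x\}|\le s .
\]

\begin{definition}\label{def:tame}
A graph is \emph{$s$-tame} if each of its induced subgraphs $J$ which is a join has the following two properties.
\begin{enumerate}[(a)]
\item Either $J=K_{2,m}$ with $m\le s+1$, or every subgraph $J'\subseteq J$ with an edge has an edge $xy$ such that $d_{J'}(x)+d_{J'}(y)\le s+2$.
\item For every $y\in V(J)$, some $s$-ordering of $J$ places $y$ after all its neighbours.
\end{enumerate}
\end{definition}

Induced subgraphs of $s$-tame graphs are $s$-tame. For the rest of this section, $F$ is a graph of constant order with a \emph{frame}: a family of sets $U_x\subseteq V(G)$, $x\in V(F)$, of size $\Omega(n)$ such that $(U_x,U_y)$ is bijumbled for every edge $xy$. A \emph{homomorphism on} $S\subseteq V(F)$ is a homomorphism $\psi$ from $F[S]$ to $G$ with $\psi(x)\in U_x$ for all $x\in S$. We give each of them the \emph{weight}
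\[
w_S:=\Big(p^{e(F[S])}\prod_{x\in S}|U_x|\Big)^{-1}.
\]
For $T\subseteq\Gamma(y)$ and a map $\psi$ defined on $T$, set
\[
C_\psi(y,T):=U_y\cap\bigcap_{x\in T}\Gamma(\psi(x))\qquad\text{and}\qquad\mu(y,T):=p^{|T|}|U_y|.
\]
Let $\theta:=\sqrt\eps$. We say that $\psi$ is \emph{typical at $(y,T)$} if
\[
(1-\theta)^{|T|}\le|C_\psi(y,T)|/\mu(y,T)\le(1+\theta)^{|T|}.
\]
A homomorphism on $S$ is \emph{good} if it is typical at $(y,T)$ for all $y\in S$ and $T\subseteq\Gamma(y)\cap S$. Let $\Phi(S)$ be the set of good homomorphisms on $S$ and write $\av f_S:=w_S\sum_{\psi\in\Phi(S)}f(\psi)$.

Restrictions of good homomorphisms are good. Moreover, for $y\notin S$, a homomorphism on $S$ has at most $(1+o(1))\mu(y,\Gamma(y)\cap S)$ good extensions to $S+y$. Adding one vertex at a time, we see that if $S\subseteq S'$ and $f\ge0$ depends only on the restriction to $S$, then
\begin{equation}\label{eq:ext}
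\av f_{S'}\le(1+o(1))\av f_S .
\end{equation}
In particular, every $\Phi(S)$ has weight at most $1+o(1)$. Applying \eqref{eq:ext} to the indicator of having a good extension gives the following consequence:
\begin{equation}\label{eq:most}
\parbox{0.82\textwidth}{if $\Phi(S')$ has weight $1-o(1)$, then the members of $\Phi(S)$ with a good extension to $S'$ have weight $1-o(1)$, and the others have weight $o(1)$.}
\end{equation}

\begin{lemma}\label{lem:join}
If $F$ is an $s$-tame join, then $\Phi(V(F))$ has weight $1-o(1)$.
\end{lemma}
\begin{proof}
We first show that the set of \emph{all} homomorphisms on $V(F)$ has weight at most $1+o(1)$.

Under the second alternative in (a), we use the standard edge-by-edge argument (see \cite{CFZ}), proving the bound for all subgraphs by induction on the number of edges. Write $h(F)$ for the number of homomorphisms, and choose an edge $xy$ with $d(x)+d(y)\le s+2$. For a homomorphism $\psi$ of $F-x-y$, apply \eqref{eq:jumbled} to $C_\psi(x,\Gamma(x)-y)$ and $C_\psi(y,\Gamma(y)-x)$. Summing over $\psi$ and using the Cauchy--Schwarz inequality, we get
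\[
|h(F)-p\,h(F-xy)|\le\beta\sqrt{h(F-x)h(F-y)}=O\big(\beta n^{v(F)-1}p^{e(F)-(d(x)+d(y))/2}\big).
\]
The right-hand side is $O(\eps n^{v(F)}p^{e(F)})$, as required.

Suppose instead that $F=K_{2,m}$, with sides $\{y,y'\}$ and $\{x_1,\dots,x_m\}$, and put $b:=s+1\ge3$. Let $u\in U_y$ and $u'\in U_{y'}$ be independent and uniform. For $A\subseteq U_{x_i}$, Lemma~\ref{lem:deg} gives
\[
\mathbb E\big(|\Gamma(u)\cap A|-p|A|\big)_+^b\le\frac1{|U_y|}\int_0^{|A|}b\tau^{b-1}\frac{2\beta^2|A|}{\tau^2}\,d\tau=O\big(\eps^2p^{b+1}n|A|^{b-1}\big),
\]
and likewise for $u'$. Set $d_i:=|\Gamma(u)\cap U_{x_i}|$ and $c_i:=|\Gamma(u)\cap\Gamma(u')\cap U_{x_i}|$. Taking $A=U_{x_i}$ shows that $\|d_i\|_b\le(1+o(1))p|U_{x_i}|$. Applying the estimate for $u'$ with $A=\Gamma(u)\cap U_{x_i}$ and averaging over $u$, we then obtain
\[
\|c_i\|_b\le p\|d_i\|_b+O\big(\eps^2p^{b+1}n(pn)^{b-1}\big)^{1/b}\le(1+o(1))p^2|U_{x_i}|.
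\]
Since $m\le b$, H\"older's inequality gives $\mathbb E\prod_ic_i\le(1+o(1))\prod_ip^2|U_{x_i}|$, which is the desired bound.

It now suffices to show, for each fixed $y$, that the homomorphisms which are typical at $(y,T)$ for all $T\subseteq\Gamma(y)$ have weight at least $1-o(1)$. Take the ordering given by (b) and choose the images in this order. We maintain typicality at $(z,T)$ whenever $T$ consists of already mapped neighbours of $z$ that precede $z$. A vertex $x$ with $i$ earlier neighbours then has $(1+o(1))p^i|U_x|$ possible images $u$. For each later neighbour $z$ of $x$ and each set $T\subseteq\Gamma(z)$ of vertices preceding $x$, let $A=C_\psi(z,T)$ and discard those $u$ for which $|\Gamma(u)\cap A|$ differs from $p|A|$ by more than $\theta p|A|$. Since $i+|T|\le s$, Lemma~\ref{lem:deg} shows that this discards
\[
O\big(\beta^2/(\theta^2p^2|A|)\big)=O(\eps p^{s-|T|}n)=o(p^in)
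\]
vertices. Multiplying the numbers of remaining choices completes the proof.
\end{proof}

We now pass from joins to all tame graphs. This step makes no further use of \eqref{eq:jumbled}.

\begin{lemma}\label{lem:count}
If $F$ is $s$-tame, then $\Phi(V(F))$ has weight $1-o(1)$.
\end{lemma}
\begin{proof}
Let $V=V(F)$. We use induction on $|V|$, the case $|V|\le1$ being trivial. By Lemma~\ref{lem:join}, we may assume that $F$ is not a join. Fix $x\in V$. For $x\in S\subseteq V$, let $\Psi(S)$ consist of the homomorphisms on $S$ which are good on $S-x$ and typical at $(x,T)$ for all $T\subseteq\Gamma(x)\cap S$. Then $\Phi(S)\subseteq\Psi(S)$, and $\Psi(S)$ has weight at most $1+o(1)$. By induction,
\begin{equation}\label{eq:diff}
\Psi(V-z)\setminus\Phi(V-z)\text{ has weight }o(1)\text{ for every }z\ne x.
\end{equation}

As $F$ is not a join, $\Gamma(x)+x\ne V$. By induction and \eqref{eq:most}, the members of $\Phi(\Gamma(x))$ which are not typical at some $(x,T)$ have weight $o(1)$. By \eqref{eq:ext}, the same holds in $\Phi(V-x)$. Since $\Phi(V-x)$ has weight $1-o(1)$, it follows that $\Psi(V)$ has weight $1-o(1)$.

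For $\psi\in\Psi(V)$, let $Z(\psi)$ be the set of vertices $z$ such that $\psi$ is typical at $(z,T)$ for all $T\subseteq\Gamma(z)$. Note that $x\in Z(\psi)$. Discard $\psi$ if its restriction to $V-z$ is not good for some $z\in Z(\psi)$. Such a $z$ differs from $x$, and the restriction lies in $\Psi(V-z)\setminus\Phi(V-z)$. Each restriction has at most $(1+o(1))\mu(z,\Gamma(z))$ extensions $\psi$ with $z\in Z(\psi)$. Hence, by \eqref{eq:diff}, the discarded weight is $o(1)$.

Consider a remaining $\psi$ and a vertex $y\notin Z(\psi)$, and choose $T\subseteq\Gamma(y)$ such that $\psi$ is not typical at $(y,T)$. For every $z\in Z(\psi)$, the restriction of $\psi$ to $V-z$ is good, which forces $z\in T$. Thus every vertex outside $Z(\psi)$ is adjacent to every vertex of $Z(\psi)$. Since $F$ is not a join, we must have $Z(\psi)=V$, that is, $\psi$ is good.
\end{proof}

\subsection{The distribution of candidate sets}

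For $T\subseteq\Gamma(x)$, let $\widehat C_\psi(x,T)$ be the set of $u\in C_\psi(x,T)$ such that $\psi|_T$, extended by $x\mapsto u$, is a good homomorphism on $T+x$. This set has size at most $2\mu(x,T)$, and it can only shrink when $T$ grows. For $W\subseteq V(G)$, put
\[
\sigma_\psi(x,T;W):=\frac{|W\cap\widehat C_\psi(x,T)|}{\mu(x,T)}.
\]

\begin{lemma}\label{lem:lists}
Let $F$ be $s$-tame, $T\subseteq\Gamma(x)$ and $W\subseteq V(G)$, and let $\delta>0$ be a constant. Then
\begin{enumerate}[(i)]
\item $\av{\sigma_\psi(x,T;W)}_T\le(1+o(1))|W|/|U_x|$, and
\item the maps $\psi\in\Phi(T)$ with $\sigma_\psi(x,T;W)>|W\cap U_x|/|U_x|+\delta$ have weight $o(|W|/n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The left-hand side of (i) equals $\av{\mathbf 1[\psi(x)\in W]}_{T+x}$, so (i) follows from \eqref{eq:ext} with $S=\{x\}$.

For (ii), we may assume that $r:=|T|\ge1$. Then $F[T+x]$ is a join, so it has an $s$-ordering $y_1,\dots,y_r,x$. Let $T_j=\{y_1,\dots,y_j\}$ and $\sigma_j=\sigma_\psi(x,T_j;W)$. Since $\sigma_0=|W\cap U_x|/|U_x|$, every map in (ii) satisfies $\sigma_j>\sigma_{j-1}+\delta/r$ for some $j$.

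Fix $j$ and $\psi\in\Phi(T_{j-1})$, and let $A=W\cap\widehat C_\psi(x,T_{j-1})$. Such an increase requires the image $u$ of $y_j$ to satisfy $|\Gamma(u)\cap A|>p|A|+(\delta/r)p^j|U_x|$. By Lemma~\ref{lem:deg}, the number of these $u$ is
\[
O\big(\beta^2|A|/(p^jn)^2\big)=O(\eps^2p^{s+1-j}n\,\sigma_{j-1}).
\]
As $y_j$ has at most $s+1-j$ neighbours in $T_{j-1}$, the members of $\Phi(T_j)$ with this increase have weight $O(\eps^2\av{\sigma_{j-1}}_{T_{j-1}})$. This is $o(|W|/n)$ by (i). We finish by applying \eqref{eq:ext} and summing over $j$.
\end{proof}

For an edge $xy$, let $T_x=\Gamma(x)-y$ and $T_y=\Gamma(y)-x$. A map $\psi$ defined on $T_x\cup T_y$ \emph{links} $xy$ if $G$ has an edge between $C_\psi(x,T_x)\setminus W$ and $C_\psi(y,T_y)\setminus W$ whenever both $\sigma_\psi(x,T_x;W)$ and $\sigma_\psi(y,T_y;W)$ are at most $1/10$.

\begin{lemma}\label{lem:link}
Let $xy$ be an edge of an $s$-tame graph $F$ and let $S=V(F)-x-y$. The members of $\Phi(S)$ which do not link $xy$ have weight $o(1)$.
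\end{lemma}
\begin{proof}
Let $N=p^{d(x)+d(y)-1}|U_x||U_y|$. Each $\psi\in\Phi(S)$ has at most $(1+o(1))N$ good extensions to $V(F)$. By Lemma~\ref{lem:count}, those with fewer than $N/2$ therefore have weight $o(1)$. Consider any other $\psi$, and a set $W$ as in the definition above. A good extension maps $x$ into $\widehat C_\psi(x,T_x)$, and each image of $x$ is used by at most $(1+o(1))p^{d(y)}|U_y|$ good extensions. Hence at most $(1/10+o(1))N$ of them map $x$ into $W$. The same holds for $y$, so some good extension maps both $x$ and $y$ outside $W$.
\end{proof}

\section{A partite embedding theorem}

Both main results will be deduced from the following statement.

\begin{theorem}\label{thm:partite}
For all integers $\Delta\ge3$, $s\ge\Delta-1$ and $m\ge1$ and every $\gamma\in(0,1)$, the following holds under \eqref{eq:standing} for all sufficiently small $\eps$. Let $G$ have at most $n$ vertices, partitioned into sets $V_1,\dots,V_m$ such that $(V_i,V_j)$ is bijumbled for all $i\ne j$. Let $H$ be an $s$-tame graph of maximum degree at most $\Delta$, partitioned into independent sets $Y_1,\dots,Y_m$ with $|Y_i|\le|V_i|-\gamma n$. Then $H$ has an embedding into $G$ which maps each $Y_i$ into $V_i$.
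\end{theorem}

The three phases of the proof correspond to those in \cite{CFNS}.

\medskip\noindent
\textbf{Preparing the graph $H$.}
Fix an even integer $R\ge320/\gamma$, and let $H_1$ be the union of the components of $H$ with more than $R$ vertices. Take a maximal set $I\subseteq V(H_1)$ with pairwise distances greater than $R$. The balls of radius $R/2$ around its vertices are disjoint and have at least $R/2$ vertices each, so $|I|\le2n/R$. Choose one edge at each vertex of $I$. These edges form an induced matching $M$. Let $P=V(M)$ and $H_2=H_1-P$.

Every vertex of $H_2$ has distance between $1$ and $R$ from $P$. Divide $V(H_2)$ into $Rm$ independent classes according to this distance and the index of the set $Y_i$, and order the classes by decreasing distance, breaking ties by $i$. Orient each edge of $H_2$ towards the later class, and each edge between $H_2$ and $P$ towards $P$. Let $\Pi(x)$ be the set of in-neighbours of $x$. A vertex of $H_2$ has a neighbour closer to $P$, and a vertex of $P$ has a partner in $M$, so
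\begin{equation}\label{eq:indeg}
|\Pi(x)|\le\Delta-1\le s\qquad\text{for all }x\in V(H_1).
\end{equation}

Call $A\subseteq V(H_2)$ \emph{closed} if $\Pi(x)\subseteq A$ for every $x\in A$. For $z\in V(H_1)$, let $A_z$ be the smallest closed set containing all vertices of $H_2$ within distance two of $z$ in $H_1$. Directed paths have at most $Rm$ edges, so $A_z$ lies within distance $Rm+2$ of $z$. Colour $V(H_1)$ with a constant number $q$ of colours so that vertices within distance $2Rm+4$ receive different colours. Splitting the ordered classes by colour gives \emph{layers} $X_1,\dots,X_t$, some possibly empty, where $t=Rmq$. Each layer is associated with one set $Y_i$, and the in-neighbours of a vertex lie in earlier layers. Each $A_z$ meets each layer at most once, and vertices of the same colour have disjoint sets $A_z$.

\medskip\noindent
\textbf{Preparing the graph $G$.}
Set $\alpha=\gamma/(2t)$ and $\delta=\alpha/100$. Inside each $V_i$, choose disjoint \emph{pools}: one of size $|X_j|+\alpha n$ for each layer $X_j$ associated with $Y_i$, and one of size $\gamma n/2$ for $P\cap Y_i$. Let $U_x$ be the pool of $x$. This gives a frame for every subgraph of $H_1$. When $T=\Pi(x)$, we drop $T$ from the notation and write $C_\psi(x)$, $\widehat C_\psi(x)$, $\mu(x)$ and $\sigma_\psi(x;W)$. By \eqref{eq:indeg}, we have $\mu(x)\ge\alpha p^sn\ge2D$.

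\medskip\noindent
\textbf{Phase I: Embedding $H_2$.}
We first consider an auxiliary random map $\xi$ on $V(H_2)$, which need not be injective. Going through the layers in order, choose the values $\xi(x)$ in a layer independently and uniformly from $C_\xi(x)$, or from $U_x$ if this set is empty. We define two kinds of \emph{bad event}, each with \emph{scope} $A_z$:
\begin{itemize}
\item for $z\in V(H_1)$ and $T\subseteq\Gamma(z)\cap V(H_2)$, the event that $\xi$ is not typical at $(z,T)$;
\item for $zz'\in M$, the event that $\xi$ does not link $zz'$.
\end{itemize}
Each bad event is determined by the values on its scope, and each vertex lies in the scope of $O(1)$ bad events.

\begin{claim}
Every bad event has probability $o(1)$.
\end{claim}
\begin{proof}
Let $A=A_z$ be its scope. As $A$ is closed, every $\psi\in\Phi(A)$ satisfies
\[
\Pr[\xi|_A=\psi]=\prod_{x\in A}|C_\psi(x)|^{-1}=(1+o(1))w_A.
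\]
By Lemma~\ref{lem:count}, $\xi|_A$ is therefore good with probability $1-o(1)$. It remains to see that the members of $\Phi(A)$ in the event have weight $o(1)$. For the first kind of event, apply Lemma~\ref{lem:count} to $H[A+z]$ and use \eqref{eq:most}. For the second, apply Lemma~\ref{lem:link} to $H[A+z+z']$.
\end{proof}

Let $\eta_0=o(1)$ be a positive upper bound on these probabilities, and put $\eta_{j+1}=\sqrt{\eta_j}$. An embedding $\varphi$ of the first $j$ layers into their pools is \emph{safe} if
\[
\Pr[E\mid\xi\text{ extends }\varphi]\le\eta_j\qquad\text{for every bad event }E.
\]
The empty embedding is safe. Since $\eta_j<1$, a bad event determined by a safe $\varphi$ does not occur. In particular, $\varphi$ is good, and $|C_\varphi(x)|=(1+o(1))\mu(x)$ for $x\in X_{j+1}$.

Given a safe $\varphi$ and $x\in X_{j+1}$, let $C_x$ be the set of $u\in C_\varphi(x)$ such that
\[
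\Pr[E\mid\xi\text{ extends }\varphi,\ \xi(x)=u]\le\eta_{j+1}
\]
for all bad events $E$ whose scope contains $x$. Adding $x\mapsto u$ then creates no atypical pair, and Markov's inequality shows that each event excludes at most an $\eta_{j+1}$-fraction of $C_\varphi(x)$. Therefore
\begin{equation}\label{eq:Cx}
C_x\subseteq\widehat C_\varphi(x)\qquad\text{and}\qquad|C_x|=(1+o(1))\mu(x).
\end{equation}
Because scopes are closed, the conditional probability of a bad event given the first $j+1$ layers depends only on the values in its scope. That scope contains at most one vertex of $X_{j+1}$. Hence \emph{every} system of distinct representatives of $(C_x)_{x\in X_{j+1}}$ extends $\varphi$ to a safe embedding.

We now construct $\varphi$ in $t$ rounds, using constants $k_1,\dots,k_t$ to be chosen successively. In round $j+1$, each $x\in X_{j+1}$ draws $k_{j+1}$ independent uniform samples from $C_x$. If the samples have a system of distinct representatives, we use one to extend $\varphi$. Otherwise we stop. Let $\mathcal S_j$ be the event that the first $j$ rounds succeed.

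\begin{claim}\label{cl:lists}
Let $j<t$ and $X=X_{j+1}$, or let $j=t$ and let $X$ be a colour class of $P$. Given constants $k_1,\dots,k_j$, there is a constant $L\ge1$ such that, with probability $1-o(1)$, either $\mathcal S_j$ fails or both of the following hold.
\begin{enumerate}[(i)]
\item $\sum_{x\in X}\sigma_\varphi(x;\{v\})\le L$ for every $v\in V(G)$.
\item For every $W\subseteq V(G)$, at most $\delta|W|$ vertices $x\in X$ satisfy
\[
\sigma_\varphi(x;W)>|W\cap U_x|/|U_x|+3\delta .
\]
\end{enumerate}
\end{claim}
\begin{proof}
Let $k=\max\{1,k_1,\dots,k_j\}$. Given the earlier rounds, a vertex $x$ samples a prescribed vertex with probability at most $2k/\mu(x)$, independently of the rest of its layer. Thus, for a closed subset $A$ of the first $j$ layers and a map $\psi$ on $A$,
\begin{equation}\label{eq:spread}
\Pr[\mathcal S_j\text{ and }\varphi|_A=\psi]\le\prod_{x\in A}\frac{2k}{\mu(x)}=(2k)^{|A|}w_A,
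\end{equation}
and the probability is zero unless $\psi$ is good.

For each $x\in X$, let $f_x$ be a $[0,1]$-valued function of the images of $\Pi(x)$. The smallest closed sets containing the sets $\Pi(x)$, $x\in X$, are pairwise disjoint and of bounded size. For $J\subseteq X$, apply \eqref{eq:spread} to the union of these closed sets over $x\in J$, and then \eqref{eq:ext} to each of them. This gives
\[
\mathbb E\Big[\mathbf 1_{\mathcal S_j}\prod_{x\in J}f_x(\varphi)\Big]\le\prod_{x\in J}K\av{f_x}_{\Pi(x)}
\]
for a constant $K$ depending on $k$. Using $2^{f_x}\le1+f_x$, expanding the product and applying Markov's inequality, we obtain
\begin{equation}\label{eq:tail}
\Pr\Big[\mathcal S_j\text{ and }\sum_{x\in X}f_x(\varphi)\ge a\Big]\le2^{-a}\exp\Big(K\sum_{x\in X}\av{f_x}_{\Pi(x)}\Big).
\end{equation}

For (i), take $f_x=D\sigma_\psi(x;\{v\})$. By Lemma~\ref{lem:lists}(i), the sum in the exponent is at most $2D/\alpha$. With $L=4K/\alpha+1$ and $a=LD$, the bound in \eqref{eq:tail} is at most $2^{-D}$, and we sum over $v$.

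For (ii), sets with $|W|<\delta D$ have $\sigma_\varphi(x;W)<\delta$ and can be ignored. Apply Lemma~\ref{lem:net} to the pairs $(U_x,|U_x|)$ and $(\widehat C_\psi(x),\mu(x))$, where $x\in X$ and $\psi$ ranges over all maps on $\Pi(x)$. If (ii) fails for a set of size $w$, then some $W^*\in\mathcal N_w$ has more than $\delta w$ vertices $x$ with $\sigma_\varphi(x;W^*)>|W^*\cap U_x|/|U_x|+\delta$. For a fixed $W^*$, Lemma~\ref{lem:lists}(ii) and \eqref{eq:tail} bound the probability of this by $2^{-\delta w}e^{o(w)}$. The total failure probability is therefore at most $\sum_{w\ge\delta D}2^{-\delta w}e^{o(w)}=o(1)$.
\end{proof}

Suppose that $\mathcal S_j$ and the conclusions of Claim~\ref{cl:lists} hold for $X=X_{j+1}$. By \eqref{eq:Cx}, the sets $C_x$ have size at least $D$ and satisfy condition (i) of Lemma~\ref{lem:sample} with $2L$. If $|W|<|X|$, then $|W|/|U_x|\le1-\alpha$, so all but at most $\delta|W|$ vertices $x\in X$ satisfy
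\[
|W\cap C_x|/|C_x|\le(1+o(1))(1-\alpha+3\delta)\le1-\alpha/2.
\]
Let $k_{j+1}$ be the constant given by Lemma~\ref{lem:sample} for $\alpha/2$ and $2L$. Then $\Pr[\mathcal S_{j+1}]\ge\Pr[\mathcal S_j]-o(1)$. As $t$ is constant, we may fix a safe embedding $\varphi$ of $H_2$ for which Claim~\ref{cl:lists}(ii) holds for all $q$ colour classes of $P$. Being safe, $\varphi$ links every edge of $M$.

\medskip\noindent
\textbf{Phase II: Restoring the matching.}
For $e=zz'\in M$, let $G_e$ consist of the edges of $G$ between $C_\varphi(z)$ and $C_\varphi(z')$. The pools of $P$ are still unused, so pairwise disjoint representatives of these graphs extend $\varphi$ to an embedding of $H_1$.

Suppose that the hypothesis of Theorem~\ref{thm:AH} fails for some non-empty $M'\subseteq M$. The vertex set $W$ of a maximum matching in $\bigcup_{e\in M'}G_e$ meets all edges of this union and has size $|W|<4|M'|\le8n/R$. Hence $|W|/|U_z|\le16/(\gamma R)\le1/20$ for all $z\in P$. By Claim~\ref{cl:lists}(ii), at most $q\delta|W|<|M'|$ vertices $z\in P$ have $\sigma_\varphi(z;W)>1/10$. Some $e\in M'$ contains none of them. Since $\varphi$ links $e$, the graph $G_e$ has an edge avoiding $W$, a contradiction. Thus Theorem~\ref{thm:AH} applies and $H_1$ is embedded.

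\medskip\noindent
\textbf{Phase III: Adding the small components.}
We embed the remaining components one at a time. Let $F$ be the next one, so $v(F)\le R$. Each $V_i$ has at least $\gamma n$ unused vertices. We can therefore choose pairwise disjoint sets $U_x$, $x\in V(F)$, of $\gamma n/R$ unused vertices, with $U_x\subseteq V_i$ for $x\in Y_i$. Lemma~\ref{lem:count} gives a homomorphism into this frame, and it is injective because the sets are disjoint. This completes the proof of Theorem~\ref{thm:partite}. \qed

\section{Proofs of Theorems \ref{thm:cubic} and \ref{thm:sparse}}

\begin{lemma}\label{lem:tame}
Let $H$ have maximum degree at most $\Delta$, where $\Delta\ge3$.
\begin{enumerate}[(i)]
\item If $H$ contains neither $K_3$ nor $K_{3,3}$, then $H$ is $(\Delta-1)$-tame.
\item If $H$ contains no $K_{2,r+1}$, where $1\le r\le\Delta/2$, then $H$ is $(\Delta+r-1)$-tame.
\item If $\Delta=3$ and $H$ contains neither a diamond nor $K_{3,3}$, then $H$ is $2$-tame.
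\end{enumerate}
\end{lemma}
\begin{proof}
Let $J$ be an induced join with sides $A$ and $B$, where $|A|\le|B|\le\Delta$, and let $s$ be the claimed parameter. An edge whose ends have degree sum at most $s+2$ satisfies the condition for an $s$-ordering in every ordering.

(i) Here $J$ is $K_{1,m}$ or $K_{2,m}$ with $m\le s+1$, so (a) of Definition~\ref{def:tame} holds. Listing either side before the other gives an $s$-ordering, which proves (b).

(ii) If $|A|\ge2$, then both sides have at most $r$ vertices. Any two degrees in $J$ then sum to at most $v(J)+r\le3r\le s+2$, which gives (a) and (b). If $A=\{z\}$, then $J[B]$ has maximum degree at most $r$, so edges inside $B$ have degree sum at most $2r+2\le s+2$ in $J$. In a subgraph without such edges, all degree sums are at most $\Delta+1\le s+2$. This proves (a). Every ordering with $z$ first or last is an $s$-ordering, since an edge at $z$ contributes at most $r+\Delta-1$. This proves (b).

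(iii) If $|A|\ge2$, an edge inside a side would create a diamond, so $J$ is $K_{2,2}$ or $K_{2,3}$. If $|A|=1$, then $B$ spans at most one edge. The only cases not covered by (i) are therefore the triangle and the paw. In the triangle all degree sums are four. Consider a paw with triangle $zab$ and pendant edge $zu$. The edge $ab$ has degree sum four and its removal leaves $K_{1,3}$, which gives (a). The orderings $(a,b,u,z)$, $(z,a,b,u)$ and $(z,b,a,u)$ give (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
Let $s=\Delta-1$ in case (i) and $s=\Delta+r-1$ in case (ii). We may increase $\beta$ to $\eps p^{1+s/2}n$, and then \eqref{eq:standing} holds by Lemma~\ref{lem:density}. Partition $H$ into independent sets $Y_1,\dots,Y_{\Delta+1}$, and partition the host graph into sets $V_i$ with $|V_i|\ge|Y_i|+\gamma n/(\Delta+2)$. The result follows from Lemma~\ref{lem:tame} and Theorem~\ref{thm:partite}.
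\end{proof}

For Theorem~\ref{thm:cubic} we must also deal with diamonds, which we do by contracting them. This can create double edges or new diamonds, but only inside a few configurations. We call $K_{3,3}$ and the following four graphs \emph{special}:
\begin{itemize}
\item $B_5$, a diamond and a further vertex adjacent to both tips;
\item $B_7$, a diamond and a triangle, with the tips matched to two vertices of the triangle;
\item $B_8$, two diamonds, with the tips of one matched to the tips of the other;
\item $B_{10}$, an edge $uv$ and two diamonds, with the tips of each matched to $u$ and $v$.
\end{itemize}

\begin{lemma}\label{lem:special}
Let $\gamma>0$ be a constant and let $G$ be a $(p,\eps p^2n)$-bijumbled graph on $n$ vertices, with $\eps$ sufficiently small. Then every set of at least $\gamma n$ vertices contains a diamond and a copy of each special graph.
\end{lemma}
\begin{proof}
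By Lemma~\ref{lem:density}, \eqref{eq:standing} holds with $s=2$ and $p^3n\to\infty$. Split the set into seven parts of linear size. We use distinct parts as frames.

Let $F$ consist of two disjoint triangles joined by one edge $xy$. It is $2$-tame, so by Lemmas~\ref{lem:count} and~\ref{lem:link} some homomorphism of $F-x-y$ links $xy$. Apply the definition of linking first with $W=\emptyset$ and then with $W$ the edge just found. This gives two disjoint choices for the image of $xy$, and hence a copy of $B_8$.

Next, let $F$ be a matching with three edges, framed by the first six parts. Its homomorphisms have total weight $1+o(1)$ by \eqref{eq:jumbled}. For a triple $T\subseteq V(F)$, add a vertex $y$ with neighbourhood $T$, framed by the seventh part. The resulting graph is $2$-tame. By Lemma~\ref{lem:count} and \eqref{eq:most}, the homomorphisms of $F$ which are not typical at $(y,T)$ have weight $o(1)$. We thus find three disjoint edges such that any three of their ends have at least four common neighbours in the seventh part. The diamond, $K_{3,3}$, $B_5$, $B_7$ and $B_{10}$ all arise from a subgraph of $F$ by adding at most four pairwise non-adjacent vertices of degree at most three, so each can be completed greedily.
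\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
Let $G$ be the host graph and let $H\in\mathcal H((1-\gamma)n,3)$ be $K_4$-free. As before, we may assume \eqref{eq:standing} with $s=2$.

Every diamond in $H$ is induced, and the only triangles meeting it are its own two. Distinct diamonds are therefore disjoint. Each special graph is $2$-edge-connected and has all degrees three, except possibly for one vertex of degree two. A copy in $H$ is thus induced and is left by at most one edge, so it contains every $2$-edge-connected subgraph that meets it. Consequently, $V(H)$ is partitioned into the following \emph{blocks}: the copies of special graphs, the diamonds outside these copies, and the remaining single vertices.

Contract every block to a vertex and call the result $H^*$. Special blocks get degree at most one, and diamond blocks get degree at most two. The graph $H^*$ is simple, since a double edge would place a diamond block inside a copy of $B_5$ or $B_8$. It contains no $K_{3,3}$, since all six vertices would be single-vertex blocks. Finally, in a diamond of $H^*$ the two vertices of degree three would be single-vertex blocks, and each tip would be a single vertex or a diamond block. These blocks would form a diamond, a $B_7$ or a $B_{10}$ in $H$, contrary to their definition. By Lemma~\ref{lem:tame}(iii), $H^*$ is $2$-tame.

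Colour $H^*$ with ten colours so that vertices within distance two get different colours, and label the vertices of each block $Q$ by $1,\dots,|Q|$. The \emph{type} of $Q$ records its colour, the labelled graph $H[Q]$ and, for each colour appearing on a neighbouring block, the label of the unique vertex of $Q$ adjacent to that block. The number $m$ of types that occur is bounded by an absolute constant. The set $Y_\tau$ of blocks of type $\tau$ is independent in $H^*$.

Let $\gamma'=\gamma/(20m)$. For each type $\tau$, choose a set $V_\tau$ of $|Y_\tau|+\gamma'n$ copies in $G$ of the corresponding labelled graph, with all copies pairwise disjoint. They occupy at most $(1-\gamma)n+10m\gamma'n=(1-\gamma/2)n$ vertices, so Lemma~\ref{lem:special} lets us choose them greedily.

For distinct types $\tau$ and $\tau'$, let $\ell(\tau,\tau')$ be the label which $\tau$ records for the colour of $\tau'$, or $1$ if there is none. Define a graph $G^*$ on $\bigcup_\tau V_\tau$ by joining $K\in V_\tau$ to $K'\in V_{\tau'}$ if vertex $\ell(\tau,\tau')$ of $K$ is adjacent in $G$ to vertex $\ell(\tau',\tau)$ of $K'$. Each pair $(V_\tau,V_{\tau'})$ is isomorphic to the bipartite subgraph of $G$ between two disjoint sets, and is therefore bijumbled. Theorem~\ref{thm:partite} now embeds $H^*$ into $G^*$, mapping each $Y_\tau$ into $V_\tau$. Sending every block to its assigned copy according to the labels gives an embedding of $H$ into $G$.
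\end{proof}

\section{Concluding remarks}

Our results are almost spanning, and we do not know whether Theorem~\ref{thm:cubic} extends to spanning graphs under a minimum degree condition. The spare vertices are used in all three phases. When $p$ is of order $n^{-1/3}$, an embedded vertex of degree three typically has only boundedly many possible replacements, which makes absorption difficult.

Theorem~\ref{thm:cubic} resembles Brooks' theorem: the condition which forces $K_3$ also forces every fixed connected graph of maximum degree three other than $K_4$. It is natural to ask whether $\beta\le\eps p^{\Delta-1}n$ forces all $K_{\Delta+1}$-free members of $\mathcal H((1-\gamma)n,\Delta)$ for every $\Delta\ge3$. By Theorem~\ref{thm:partite}, this is true for $(2\Delta-4)$-tame graphs, so it remains to handle the dense joins which play the role of the diamond.

Finally, we do not claim that the exponents in Theorem~\ref{thm:sparse} are optimal. For graphs of large girth, it may be possible to lower them by deleting long paths instead of edges.

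\end{document}
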